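\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nbar}{\overline{n}}
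\newcommand{\Yb}{\overline{Y}}

\title[A short proof of the strong rate for strict local martingales]{A short proof of the strong rate for the killed Euler scheme of a strict local martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Killed Euler scheme, strict local martingale, strong rate, Lyapunov weight}
\subjclass[2020]{65C30, 60H35, 60G44}

\begin{document}

\begin{abstract}
Jacquier showed that the Euler scheme with step~$h$ for a strict local martingale $\D X_t=\sigma(X_t)\D W_t$, killed when it leaves $(0,h^{-\alpha})$, converges in~$L^1$ at rate $\min\{\theta\alpha,\half\}$, where~$\theta$ measures the decay of the truncation error.
We give a short proof, by applying It\^o's formula to a power of the Lamperti error multiplied by $\sqrt{1+Y}$, with~$Y$ the interpolated scheme.
The proof uses fewer hypotheses on~$\sigma$, and the rates known for the CEV model hold for the whole class considered.
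\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Asset price bubbles are commonly modelled by strict local martingales~\cite{CoxHobson}.
A positive diffusion $\D X_t=\sigma(X_t)\D W_t$ is of this kind exactly when $x\sigma(x)^{-2}$ is integrable at infinity~\cite{DelbaenShirakawa,MijatovicUrusov}, the basic example being the CEV model $\sigma(x)=x^{1+\gamma}$ with $\gamma>0$.
The plain Euler scheme does not approximate such a process in~$L^1$, because its mean stays constant while that of~$X$ drops.
This comes on top of the usual divergence of its moments under super-linear growth~\cite{HJK}.

Jacquier~\cite{Jacquier} recently showed that convergence is restored, with an explicit rate, by killing the scheme at a level which grows as the step shrinks, in the spirit of Mao's truncated scheme~\cite{Mao}.
His proof, the only one we know of, works on the time grid.
It expands the Lamperti transform~$\Lambda$ to fourth order along each step, estimates the conditional mean and moments of the remainder, and sums the local errors with two applications of the Burkholder-Davis-Gundy inequality.
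The resulting bound involves a Riemann sum along the scheme, which is compared with an integral along~$X$, for which an exponential moment is then established.
That comparison requires the two processes to be kept close at every step.

None of these steps is needed below.
Let~$Y$ be the continuous interpolation of the scheme, $w$ the Brownian increment since the last grid time and $D=\Lambda(Y)-\Lambda(X)$.
When~$\sigma$ grows like~$x^{1+\gamma}$, the drift of~$D$ is a one-sided Lipschitz term plus a remainder of size $(1+Y)^{2\gamma}|w|$.
The difficulty is that no bound on high moments of~$Y$ is available.
However, $Y$ is a local martingale, so the concave function $V=\sqrt{1+Y}$ has a negative drift, of order $VY^{2\gamma}$ for large~$Y$.
In the product~$VD^q$, this negative drift absorbs the remainder, up to a term whose expectation is of order~$h^{q/2}$.
The process~$X$ is not localised, and the sizes of~$X$ and~$Y$ are compared only once, at the end.

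From~\cite{Jacquier} we keep the use of Lamperti coordinates, the cut-off on Brownian increments and the final splitting of the error followed by H\"older's inequality.
One-sided Lipschitz drifts in these coordinates were exploited earlier by Alfonsi~\cite{Alfonsi} and by Neuenkirch and Szpruch~\cite{NeuenkirchSzpruch}.
Leobacher and Sz\"olgyenyi~\cite{LeobacherSzolgyenyi} and M\"uller-Gronbach and Yaroslavtseva~\cite{MGY} apply It\^o's formula to a transform of the interpolated scheme in order to treat discontinuous drifts.
The nearest general method is the perturbation theory of Hutzenthaler and Jentzen~\cite{HJ}, which applies It\^o's formula to a function of the solution and its approximation and closes the estimate with exponential moments.
Multiplying a distance by a Lyapunov function is a device from ergodic theory, used by Hairer, Mattingly and Scheutzow~\cite{HMS} and by Eberle, Guillin and Zimmer~\cite{EGZ}.
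Our contribution is the observation that this device reduces the present problem to one drift computation.

For the scheme~$X^h$ killed outside $(0,h^{-\alpha})$, we recover in this way the bound
$$
\EE\left[\left|X^h_N-X_T\right|\right]\lesssim h^{\theta\alpha}\ell(h^{-\alpha})+\sqrt{h}
$$
of~\cite[Theorem~2.10]{Jacquier}, over the full range $0<\alpha<\frac{1}{2\gamma}$.
Here $A\lesssim B$ means $A\le CB$ for a deterministic constant~$C$, which may depend on the model and on the fixed exponents but not on the step, the killing level or the time and space variables; $A\asymp B$ means $A\lesssim B\lesssim A$.
Section~\ref{sec:setting} contains the assumptions and the statement.
Section~\ref{sec:CEV} verifies the assumptions for the CEV model and for all coefficients of the same growth.
The proof is in Section~\ref{sec:proofs}, which does not depend on Section~\ref{sec:CEV} and uses only textbook stochastic calculus.

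\section{Setting and main results}\label{sec:setting}

Let~$W$ be a Brownian motion with respect to a filtration $(\Ff_t)_{t\ge0}$ satisfying the usual conditions, let $T>0$, and let~$X$ solve
\begin{equation}\label{eq:sde}
\D X_t=\sigma(X_t)\D W_t,\qquad X_0=x_0>0.
\end{equation}

\begin{assumption}\label{assu:sigma}
The function~$\sigma$ is positive and~$\Cc^2$ on $(0,\infty)$ and zero on $(-\infty,0]$.
There are constants $K_0\ge0$ and $\gamma,L>0$ such that, for every $x>0$,
\begin{enumerate}[(i)]
\item $\sigma(x)\sigma''(x)\ge-2K_0$;
\item $|\sigma'(x)|+\frac{\sigma(x)}{x}\le L(1+x)^{\gamma}$ and $(1+x)^{1+\gamma}\le L(1+\sigma(x))$.
\end{enumerate}
\end{assumption}

\begin{remark}
Assumptions~2.1 and~2.2 of~\cite{Jacquier} imply Assumption~\ref{assu:sigma} with the same~$\gamma$.
They contain~(i), and they provide $x_1>0$ such that $|\sigma'(x)|$ and $\sigma(x)/x$ are bounded on $(0,x_1]$, while $|\sigma'(x)|\lesssim x^\gamma$ and $\sigma(x)\asymp x^{1+\gamma}$ on $[x_1,\infty)$; this gives~(ii).
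We do not use the third derivative, the upper bounds on~$\sigma''$, the monotonicity at infinity or the doubling condition near zero that are also assumed there.
\end{remark}

By~(ii), $\sigma$ is locally Lipschitz on~$\RR$, so~\eqref{eq:sde} has a pathwise unique strong solution.
It stays positive because $\sigma(x)/x$ is bounded near zero, and it does not explode because it is a positive local martingale.
Condition~(ii) also gives, for $x>0$,
\begin{equation}\label{eq:growth}
1+\sigma(x)\asymp(1+x)^{1+\gamma}
\qquad\text{and}\qquad
1+\frac{\sigma(x)}{1+x}\asymp(1+x)^{\gamma}.
\end{equation}
The Lamperti transform is the increasing function $\Lambda(x):=\int_{x_0}^{x}\frac{\D u}{\sigma(u)}$ on $(0,\infty)$.
Condition~(i) says that $\sigma'+2K_0\Lambda$ is non-decreasing, so that, for all $x,y>0$,
\begin{equation}\label{eq:osl}
\big(\Lambda(y)-\Lambda(x)\big)\big(\sigma'(x)-\sigma'(y)\big)\le2K_0\big(\Lambda(y)-\Lambda(x)\big)^2.
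\end{equation}

\subsection{Truncation setup}
Write $\tau_R:=\inf\{t:X_t=R\}$ for $R>x_0$.
Killing~$X$ at this level lowers its mean at time~$T$ by
$$
\Tt(R):=\EE\left[X_T\ind_{\{\tau_R\le T\}}\right].
$$

\begin{assumption}\label{assu:theta}
The bound $\Tt(R)\lesssim R^{-\theta}\ell(R)$ holds for $R\ge2x_0$, where $\theta\in(0,1]$ and $\ell:(0,\infty)\to[1,\infty)$ is non-decreasing and slowly varying at infinity.
\end{assumption}

\subsection{Discretisation scheme}

\begin{definition}\label{def:scheme}
Let $R>x_0$, $h=\frac{T}{N}$ and $t_n=nh$.
Set $Y_0:=x_0$ and, for $t\in(t_n,t_{n+1}]$,
$$
\Yb_t:=Y_{t_n},\qquad w_t:=W_t-W_{t_n},\qquad Y_t:=\Yb_t+\sigma(\Yb_t)w_t.
$$
Thus $(Y_{t_n})_{n\ge0}$ are the Euler iterates and $\D Y_t=\sigma(\Yb_t)\D W_t$.
The killed scheme is
$$
X^h_n:=Y_{t_n}\ind_{\{n<\nbar\}},
\qquad\text{where}\quad
\nbar:=\inf\{n\ge1:Y_{t_n}\notin(0,R)\}.
$$
\end{definition}

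\begin{assumption}\label{assu:level}
The killing level is $R=h^{-\alpha}$, with $0<\alpha<\frac{1}{2\gamma}$.
\end{assumption}

\begin{assumption}\label{assu:mom}
$\sigma(X_T)\in L^{1+\delta}$ for some $\delta\in(0,1]$.
\end{assumption}

The scheme and Assumptions~\ref{assu:theta}, \ref{assu:level} and~\ref{assu:mom} are those of~\cite{Jacquier}.

\subsection{Convergence result}
The next two statements are~\cite[Theorem~2.10 and Corollary~2.12]{Jacquier}, under the weaker Assumption~\ref{assu:sigma}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{assu:sigma}, \ref{assu:theta}, \ref{assu:level} and~\ref{assu:mom} hold.
For all sufficiently small~$h$,
\begin{equation}\label{eq:main}
\EE\left[\left|X^h_N-X_T\right|\right]\lesssim h^{\theta\alpha}\ell(h^{-\alpha})+\sqrt{h}.
\end{equation}
The scheme therefore converges with strong rate $\min\{\theta\alpha,\half\}$. In particular,
\begin{enumerate}[(i)]
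\item when $\theta>\gamma$, one may take $\alpha=\frac{1}{2\theta}$, and the error is $\lesssim\sqrt{h}\,\ell(h^{-\frac{1}{2\theta}})$;
\item when $\theta\le\gamma$, one may take $\alpha=\frac{1}{2\gamma}-\eps$ for any $\eps\in(0,\frac{1}{2\gamma})$, and the error is $\lesssim h^{\frac{\theta}{2\gamma}-\theta\eps}\ell(h^{-\alpha})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Lp}
In the setting of Theorem~\ref{thm:main}, the bound~\eqref{eq:main} also holds for $\|X^h_N-X_T\|_{L^p}$ when $0<p\le1$, while for $1<p<1+\delta$,
$$
\left\|X^h_N-X_T\right\|_{L^p}\lesssim\EE\left[X_T^p\ind_{\{\tau_{R/2}\le T\}}\right]^{\frac1p}+\sqrt{h}.
$$
\end{corollary}

\section{Application: the CEV model}\label{sec:CEV}

The CEV coefficient $\sigma(x)=x^{1+\gamma}$, $\gamma>0$, satisfies Assumption~\ref{assu:sigma} with $K_0=0$ and $L=\max\{2+\gamma,2^\gamma\}$.
For this model, Assumptions~\ref{assu:theta} and~\ref{assu:mom} are verified in~\cite[Proposition~3.1]{Jacquier} from explicit laws of Bessel processes.
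They are in fact consequences of Assumption~\ref{assu:sigma}.

\begin{proposition}\label{prop:CEV}
Let~$\sigma$ satisfy Assumption~\ref{assu:sigma}. Then
\begin{enumerate}[(i)]
\item Assumption~\ref{assu:theta} is satisfied with $\theta=\min\{1,2\gamma\}$, taking $\ell\equiv1$ if $\gamma\ne\half$ and $\ell=1\vee\log$ if $\gamma=\half$;
\item Assumption~\ref{assu:mom} is satisfied with any $\delta\in(0,\frac{\gamma}{1+\gamma})$;
\item for all sufficiently small~$h$,
$$
\EE\left[\left|X^h_N-X_T\right|\right]\lesssim
\begin{cases}
\sqrt{h}, & \text{if }\gamma<\half\text{ and }\alpha=\frac{1}{4\gamma},\\
\sqrt{h}\,|\log h|, & \text{if }\gamma=\half\text{ and }\alpha=\half,\\
\sqrt{h}, & \text{if }\half<\gamma<1\text{ and }\alpha=\half,\\
h^{\alpha}, & \text{if }\gamma\ge1\text{ and }0<\alpha<\frac{1}{2\gamma}.
\end{cases}
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $p\in[1,1+2\gamma)$ and $R\ge2x_0$, and let
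$$
f(x):=\int_0^x(1+u)^{p-1-2\gamma}\D u,
\qquad
m(t):=\EE\left[X_t^p\ind_{\{\tau_R\le t\}}\right].
$$
The function~$f$ is non-negative and concave, and $x^p\lesssim1+|f''(x)|\sigma(x)^2$ by~\eqref{eq:growth}.
For the solution started from~$R$, It\^o's formula, localisation and monotone convergence bound the expectation of $\int_0^{2T}(|f''|\sigma^2)(X_t)\D t$ by $2f(R)$.
Since $\PP(\tau_R<\infty)\le x_0/R$, the strong Markov property at~$\tau_R$ gives
\begin{equation}\label{eq:average}
\int_0^{2T}m(t)\D t\lesssim\frac{1+f(R)}{R}\lesssim\frac{f(R)}{R}.
\end{equation}
For $s\in[0,T]$, let~$\widetilde X$ be the solution started from~$x_0$ and driven by $W_{s+\cdot}-W_s$.
It has the law of~$X$ and is independent of~$\Ff_s$.
Two solutions that meet coincide afterwards, so $X_{s+\cdot}\ge\widetilde X$ on $\{X_s\ge x_0\}$, and therefore $m(T+s)\ge\PP(X_s\ge x_0)\,m(T)$.
Moreover $\int_0^T\PP(X_s\ge x_0)\D s>0$: being a Brownian motion run with a continuous strictly increasing clock, $X$ spends a positive time above~$x_0$ during $[0,T]$.
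Integrating in~$s$ and using~\eqref{eq:average}, we get $m(T)\lesssim f(R)/R$.

The case $p=1$ is~(i).
Taking $p=(1+\gamma)(1+\delta)$ and using $\EE[X_T^p]\le R^p+m(T)$ gives~(ii), and~(iii) then follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Throughout this section, Assumptions~\ref{assu:sigma} and~\ref{assu:level} are in force.
Let $\lambda:=\frac{1}{2L}(1+2R)^{-\gamma}$, so that
\begin{equation}\label{eq:lambda}
\lambda|\sigma'(x)|\le\half
\qquad\text{and}\qquad
\lambda\sigma(x)\le\frac{x}{2}
\qquad\text{for }0<x\le2R.
\end{equation}
As $h\downarrow0$ we have $h/\lambda^2\lesssim h^{1-2\gamma\alpha}\to0$, and we take~$h$ so small that $R\ge1\vee4x_0$ and $h/\lambda^2\le\half$.
We stop when the scheme is killed or a Brownian increment becomes large:
$$
\rho:=\inf\{t>0:|w_t|\ge\lambda\},
\qquad
S:=T\wedge t_{\nbar}\wedge\rho.
$$
For $0<t\le S$ we have $\Yb_t\in(0,R)$ and $|w_t|\le\lambda$, so~\eqref{eq:lambda} gives
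\begin{equation}\label{eq:step}
0<\tfrac12\Yb_t\le Y_t\le\tfrac32\Yb_t<2R.
\end{equation}
Up to time~$S$ we can thus define the error and the weight,
$$
D:=\Lambda(Y)-\Lambda(X)
\qquad\text{and}\qquad
V:=\sqrt{1+Y}.
$$
With $r:=\sigma(\Yb)/\sigma(Y)$ and $a:=\sigma(\Yb)/(1+Y)$, and omitting the time index, It\^o's formula reads
\begin{equation}\label{eq:ito}
\D D=(r-1)\D W+\half\left(\sigma'(X)-r^2\sigma'(Y)\right)\D t,
\qquad
\D V=V\left(\frac{a}{2}\D W-\frac{a^2}{8}\D t\right).
\end{equation}

\subsection{Preliminaries}

\begin{lemma}\label{lem:step}
On $(0,S]$,
$$
1+a\asymp(1+\Yb)^{\gamma},\qquad
|\sigma'(Y)|\lesssim1+a,\qquad
0<r\le2,\qquad
|r-1|\lesssim(1+a)|w|.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:step}, every~$y$ in the closed interval between~$\Yb$ and~$Y$ lies in $(0,2R)$ and satisfies $1+y\asymp1+\Yb$.
The first claim then follows from~\eqref{eq:growth}, and Assumption~\ref{assu:sigma}(ii) gives $|\sigma'(y)|\lesssim1+a$ for every such~$y$.
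By the mean value theorem, $1/r=1+\sigma'(y)w$ for one of them, and $|\sigma'(y)w|\le\half$ by~\eqref{eq:lambda}.
Hence $0<r\le2$ and $|r-1|=r|\sigma'(y)w|\lesssim(1+a)|w|$.
\end{proof}

We shall take expectations in It\^o's formula in the usual way.
If~$U$ is a non-negative It\^o process on $[0,S]$ with~$U_0$ deterministic, and its drift is at most $A-B$ for non-negative processes~$A$ and~$B$, then localising the martingale part and applying Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\EE[U_S]+\EE\left[\int_0^SB_t\,\D t\right]\le U_0+\EE\left[\int_0^SA_t\,\D t\right].
\end{equation}

\begin{proposition}\label{prop:error}
For every even integer $q\ge2$, $\EE[D_S^q]\lesssim h^{q/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the drift of the weighted error.}
By~\eqref{eq:ito} and the product rule, the drift of~$VD^q$ equals
$$
V\left(\frac q2D^{q-1}\big(\sigma'(X)-\sigma'(Y)\big)-\frac{a^2}{8}D^q+J\right),
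$$
where
$$
J:=\frac q2D^{q-1}(r-1)\big(a-(1+r)\sigma'(Y)\big)+\frac{q(q-1)}{2}D^{q-2}(r-1)^2.
$$
The first term in the bracket is at most $qK_0D^q$ by~\eqref{eq:osl}.
By Lemma~\ref{lem:step} and Young's inequality, there are constants $C,C'$ independent of~$h$ such that
$$
|J|\le C(1+a^2)\left(|D|^{q-1}|w|+D^{q-2}w^2\right)
\le(1+a^2)\left(\frac{D^q}{8}+C'w^q\right).
$$
The two terms in $a^2D^q$ cancel.
With $\kappa:=qK_0+\frac18$ and $H:=V(1+a^2)$, the drift of~$VD^q$ is therefore at most $\kappa VD^q+C'Hw^q$.

Apply~\eqref{eq:fatou} to $\E^{-\kappa t}V_tD_t^q$, which starts from zero and has drift at most $C'H_tw_t^q$, and then to $\E^{-t/8}V_t$, whose drift is $-\frac18\E^{-t/8}H_t$.
Since $V\ge1$ and $S\le T$, we obtain
\begin{equation}\label{eq:two}
\EE[D_S^q]\lesssim\EE\left[\int_0^SH_tw_t^q\,\D t\right]
\qquad\text{and}\qquad
\EE\left[\int_0^SH_t\,\D t\right]\le8\E^{T/8}\sqrt{1+x_0}.
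\end{equation}

\emph{Step 2: averaging over the Brownian increment.}
Fix $t\in(t_n,t_{n+1})$ with $n<N$.
The event $\{t<S\}$ is the intersection of $\{t_n<S\}$ and $\Gamma:=\{|w_s|<\lambda\text{ for all }s\in(t_n,t]\}$.
Hence, by~\eqref{eq:step} and Lemma~\ref{lem:step},
$$
H_t\ind_{\{t<S\}}\asymp\xi\ind_{\Gamma},
\qquad\text{where}\quad
\xi:=(1+|Y_{t_n}|)^{2\gamma+\half}\ind_{\{t_n<S\}}.
$$
The variable~$\xi$ is $\Ff_{t_n}$-measurable, whereas~$w_t$ and~$\Gamma$ are independent of~$\Ff_{t_n}$.
Doob's inequality gives $\PP(\Gamma)\ge1-h/\lambda^2\ge\half$, and so
$$
\EE\left[H_tw_t^q\ind_{\{t<S\}}\right]
\lesssim\EE[\xi]\,\EE[w_t^q]
\lesssim h^{q/2}\,\EE[\xi]\,\PP(\Gamma)
\lesssim h^{q/2}\,\EE\left[H_t\ind_{\{t<S\}}\right].
$$
Integrating over $t\in(0,T)$ and using both parts of~\eqref{eq:two} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Gg:=\{\rho>T,\ |D_S|\le\lambda\}$.
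Doob's inequality on each of the~$N$ steps, Markov's inequality and Proposition~\ref{prop:error} give, for every even $q\ge2$,
$$
\PP(\Gg^c)\le\frac{N\,\EE[W_h^q]+\EE[D_S^q]}{\lambda^q}\lesssim h^{\frac q2(1-2\gamma\alpha)-1}.
$$
Since $2\gamma\alpha<1$, this probability decays faster than any power of~$h$.
Using Proposition~\ref{prop:error} again, the variable $\zeta:=|D_S|+R\ind_{\Gg^c}$ satisfies
\begin{equation}\label{eq:zeta}
\|\zeta\|_{L^q}\lesssim\sqrt{h}\qquad\text{for every }q\in[1,\infty).
\end{equation}

On~$\Gg$ we have $S=T\wedge t_{\nbar}$ and, by~\eqref{eq:lambda} and~\eqref{eq:step},
$$
\Lambda(Y_S)-\Lambda\left(\frac{Y_S}{2}\right)\ge\int_{Y_S/2}^{Y_S}\frac{2\lambda}{u}\D u=2\lambda\log2>\lambda\ge\Lambda(Y_S)-\Lambda(X_S),
$$
so that $0<Y_S<2X_S$. There are now three cases.
\begin{itemize}
\item On $\Gg\cap\{\nbar\le N\}$, the scheme is killed at time~$S$ and the error is~$X_T$.
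As~$Y_S$ is positive, $Y_S\ge R$. Thus $X_S>R/2$ and $\tau_{R/2}\le T$.
\item On $\Gg\cap\{\nbar>N\}$, we have $S=T$ and $X^h_N=Y_T<2X_T$.
Since $\Lambda'=1/\sigma$, the error is at most $|D_S|\sup_{(0,2X_T]}\sigma\lesssim(1+\sigma(X_T))|D_S|$, by~\eqref{eq:growth}.
\item On~$\Gg^c$, the error is at most $R+X_T\lesssim(1+\sigma(X_T))R$.
\end{itemize}
Altogether, for a constant~$C$ independent of~$h$,
\begin{equation}\label{eq:pathwise}
\left|X^h_N-X_T\right|\le X_T\ind_{\{\tau_{R/2}\le T\}}+C\big(1+\sigma(X_T)\big)\zeta.
\end{equation}
H\"older's inequality, \eqref{eq:zeta} and Assumptions~\ref{assu:theta} and~\ref{assu:mom} now yield
$$
\EE\left[\left|X^h_N-X_T\right|\right]
\le\Tt\left(\frac R2\right)+C\|1+\sigma(X_T)\|_{L^{1+\delta}}\|\zeta\|_{L^{1+1/\delta}}
\lesssim R^{-\theta}\ell(R)+\sqrt{h},
$$
which is~\eqref{eq:main}.
The values of~$\alpha$ in~(i) and~(ii) lie in $(0,\frac{1}{2\gamma})$, and substituting them gives the two stated bounds.
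\qed

\subsection{Proof of Corollary~\ref{cor:Lp}}
The case $p\le1$ follows from~\eqref{eq:main} by Jensen's inequality.
For $1<p<1+\delta$, take $L^p$ norms in~\eqref{eq:pathwise}, and bound the last term by H\"older's inequality and~\eqref{eq:zeta} with $\frac1q=\frac1p-\frac{1}{1+\delta}$.
\qed

\end{document}
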